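# The Gabor duality principle as a unitary equivalence, and the R-dual problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality principle says that a Gabor frame operator and the Gram operator of the adjoint system have the same lower and upper bounds. We determine their exact relation up to unitary equivalence, for every closed subgroup of the phase space of a second countable locally compact abelian group and every $L^2$ window. Both operators are multiples of a single operator, and the numbers of copies are given by group indices. This settles the R-dual problem of Casazza, Kutyniok and Lammers: for $ab\le 1$, the adjoint of every Gabor frame over $a\mathbb Z\times b\mathbb Z$ is an R-dual of that frame if and only if $ab$ is irrational or $ab=1$. In the remaining cases we find the sharp decay condition on the window that restores R-duality.

## 1. Introduction

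### Setting

Let $G$ be a second countable locally compact abelian (LCA) group and $\mathcal H=L^2(G)$. Write $\Xi=G\times\widehat G$ additively, and give it the product of dual Haar measures. For $z=(x,\xi)$ put $\pi(z)f(t)=\xi(t)f(t-x)$. Then
$$\pi(z)\pi(z')=c(z,z')\pi(z+z')=\sigma(z,z')\pi(z')\pi(z),$$
where $c(z,z')=\overline{\xi'(x)}$ and $\sigma(z,z')=c(z,z')\overline{c(z',z)}$.

Let $\Delta\subset\Xi$ be a closed subgroup with a Haar measure. Its adjoint is $\Delta^\circ=\{z:\sigma(z,\Delta)=1\}$, and $\Delta^{\circ\circ}=\Delta$. The pairing $\sigma$ makes $\Xi/\Delta^\circ$ the dual group of $\Delta$. We give this quotient the dual measure, and give $\Delta^\circ$ the measure for which Weil's formula holds. If $\Delta$ is co-compact of covolume $v$, then $\Delta^\circ$ is discrete and carries $v^{-1}$ times counting measure.

For $g\in\mathcal H$ let $C_{g,\Delta}f(\lambda)=\langle f,\pi(\lambda)g\rangle$, defined for those $f$ for which this function lies in $L^2(\Delta)$. This operator is closed and densely defined (Lemma 2.1). The frame operator and the Gram operator are
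$$S_{g,\Delta}=C_{g,\Delta}^*C_{g,\Delta},\qquad \Gamma_{g,\Delta}=C_{g,\Delta}C_{g,\Delta}^* .$$
We abbreviate $S_g=S_{g,\Delta}$ and $\Gamma^\circ_g=\Gamma_{g,\Delta^\circ}$. For co-compact $\Delta$, the operator $\Gamma_g^\circ$ is the Gram matrix of the *adjoint system* $\{v^{-1/2}\pi(h)g\}_{h\in\Delta^\circ}$.

### Known results

The duality principle states that $\{\pi(\lambda)g\}_{\lambda\in\Delta}$ is a frame with bounds $A,B$ if and only if the adjoint system is a Riesz sequence with bounds $A,B$:
$$A\le S_g\le B\iff A\le\Gamma_g^\circ\le B.\tag{1}$$
For separable Euclidean lattices it is due to Daubechies–Landau–Landau [DLL], Janssen [J] and Ron–Shen [RS]. Jakobsen and Lemvig proved it for products of co-compact subgroups of $G$ and $\widehat G$ in [JL1], and for general closed subgroups of $\Xi$ in [JL2]. The latter paper also shows that frames exist only over co-compact subgroups.

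There are versions for Morita equivalence bimodules [AJL] and for bimodules over von Neumann algebras [EL]. For lattices and Bessel windows, the von Neumann algebra approach shows that $S_g$ and $\Gamma_g^\circ$ have the same spectrum. None of these statements compares their spectral multiplicities.

Casazza, Kutyniok and Lammers [CKL] call $(\omega_j)$ an *R-dual* of $(f_i)$ if there are orthonormal bases $(e_j)$ and $(e'_i)$ with
$$\omega_j=\sum_i\langle f_i,e_j\rangle e_i'\quad\text{for all }j.$$
This relation implies the analogue of (1). They asked whether the adjoint system of a Gabor frame over $a\mathbb Z\times b\mathbb Z$ is always an R-dual of it, and proved this for tight frames and for $ab=1$. The question is one of Christensen's six problems in frame theory [C]. Stoeva and Christensen [SC] answered it for a modified notion of R-dual. The original question is recorded as open in [BDA].

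### New results

Write $\cong$ for unitary equivalence, and $T^{(n)}$ for the direct sum of $n\in\mathbb N\cup\{\infty\}$ copies of $T$, countably many if $n=\infty$. Put
$$Z=\Delta\cap\Delta^\circ,\qquad p=[\Delta^\circ:Z]^{1/2},\qquad q=[\Delta:Z]^{1/2}.$$
These numbers lie in $\mathbb N\cup\{\infty\}$ (see Section 3).

**Theorem 1 (unitary duality principle).** *Let $\Delta\subset G\times\widehat G$ be any closed subgroup.*

*(a) For every $g\in L^2(G)$ there is a positive self-adjoint operator $T$ such that*
$$S_g\cong T^{(q)}\qquad\text{and}\qquad\Gamma_g^\circ\cong T^{(p)}.$$

*(b) $S_g\cong\Gamma_g^\circ$ holds for all $g$ if and only if $p=q$. If $p\neq q$ and $\Delta$ admits a Gabor frame, then for every $\varepsilon>0$ it fails for some frame with bounds $1$ and $1+\varepsilon$.*

No co-compactness or Bessel condition is assumed. Comparing the end points of the two spectra gives (1), and hence the duality principles of [JL1, JL2]. Our proof does not use those results.

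Now let $\Lambda\subset\mathbb R^{2d}$ be a lattice of covolume $v$, with counting measure. Gabor frames over $\Lambda$ exist exactly when $v\le1$ [B]. Call $\Lambda$ *rational* if $\xi\cdot x'-\xi'\cdot x\in\mathbb Q$ for all $(x,\xi),(x',\xi')\in\Lambda$. For $a\mathbb Z\times b\mathbb Z$ this means $ab\in\mathbb Q$. Say that $(g,\Lambda)$ *has R-duality* if the adjoint system is an R-dual of $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$.

**Theorem 2 (the R-dual problem).**

*(a) If $\Lambda$ is not rational, or if $v=1$, then every Bessel Gabor system over $\Lambda$ has R-duality.*

*(b) If $\Lambda$ is rational and $v<1$, then for every $\varepsilon>0$ some Gabor frame over $\Lambda$ with bounds $1$ and $1+\varepsilon$ does not have R-duality.*

**Theorem 3 (sharp decay threshold).** *Let $\Lambda$ be rational with $v<1$. Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing with $w(t)/\log t\to\infty$, and put $I(w)=\int_1^\infty w(t)t^{-2}\,dt$.*

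*(a) If $I(w)=\infty$, then every Bessel Gabor system over $\Lambda$ with $e^{w(|t_1|)}g(t)\in L^2(\mathbb R^d)$ has R-duality.*

*(b) Suppose that $I(w)<\infty$ and that $\Lambda$ admits a frame with a Schwartz window. Then for every $\varepsilon>0$ there is a Schwartz function $g$ with $e^{w(|\cdot|)}g,\ e^{w(|\cdot|)}\hat g\in L^2$ which generates a frame with bounds $1$ and $1+\varepsilon$ that does not have R-duality.*

Part (a) covers compactly supported and exponentially decaying windows. For $d=1$ the hypothesis on $\Lambda$ in (b) always holds, because the Gaussian generates a frame [L, SW]. For the existence of Schwartz frames when $d\ge2$, see [DLT].

**Example.** The simplest counterexample can be checked by hand. Take $\Lambda=\frac12\mathbb Z\times\mathbb Z$ and a Borel injection $\phi:[0,\frac12)\times[0,1)\to[1,2]$. Let the Zak transform of $g$ be $\phi$ on this half of the unit square and $0$ on the other half.

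The Zak transform maps the adjoint system to $\phi$ times an orthonormal basis of $L^2$ of the half square. So $\Gamma_g^\circ$ is equivalent to multiplication by $\phi^2$, which has multiplicity one. The frame operator acts as multiplication by $\phi^2$ on each of the two halves, so it has multiplicity two. By Lemma 4.1 below, R-duality fails.

### Multiplicity theory

We use the following standard facts. A self-adjoint operator $X$ on a separable Hilbert space is multiplication by $t$ on a direct integral $\int^\oplus\mathcal K_t\,d\nu(t)$. It is classified by the measure class of $\nu$ and the multiplicity function $m_X(t)=\dim\mathcal K_t$. Bounded operators commuting with $X$ act fibrewise.

The operator $X^{(n)}$ has the same measure class and multiplicity $n\,m_X$. Since $X$ commutes with a conjugation, unitary and antiunitary equivalence coincide for self-adjoint operators. Multiplication by an injective real Borel function on a standard $\sigma$-finite measure space has multiplicity one.

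## 2. An explicit intertwiner

Call $g$ *$\Delta$-Bessel* if $C_{g,\Delta}$ is everywhere defined and bounded. Since $|\langle f,\pi(\lambda)g\rangle|=|\langle g,\pi(-\lambda)f\rangle|$, we have
$$\|C_{g,\Delta}f\|=\|C_{f,\Delta}g\|\in[0,\infty].\tag{2}$$

**Lemma 2.1.** *The operator $C_g=C_{g,\Delta}$ is closed and densely defined, and $S_g$ commutes with $\pi(\Delta)$. The $\Delta$-Bessel vectors are dense and form a core for every $C_g$.*

*Proof.* Norm convergence $f_n\to f$ gives pointwise convergence $C_gf_n\to C_gf$, so $C_g$ is closed. For any $f$, the function $z\mapsto\langle f,\pi(z)g\rangle$ lies in $L^2(\Xi)$. By Weil's formula, $\pi(z)^*f\in\operatorname{dom}C_g$ for almost every $z$. Letting $z\to0$ through such points shows that the domain is dense. The closed form $\|C_gf\|^2$ is invariant under $\pi(\Delta)$, so $S_g$ commutes with $\pi(\Delta)$.

Given $f$, put $P_n=1_{[0,n]}(S_f)$. Then $C_{P_nf}=C_fP_n$ is bounded and $P_nf\to f$. If $f\in\operatorname{dom}C_g$, then $g\in\operatorname{dom}S_f^{1/2}$ by (2), and
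$$\|C_g(f-P_nf)\|=\|C_f(1-P_n)g\|\to0.\qquad\square$$

From now on $H=\Delta^\circ$. For $k\in H$ define unitaries on $L^2(H)$ by
$$\ell(k)a(h)=c(k,h-k)\,a(h-k),\qquad \rho(k)a(h)=c(h-k,k)\,a(h-k).$$
They satisfy
$$\ell(k)\ell(k')=c(k,k')\ell(k+k'),\quad \rho(k)\rho(k')=c(k',k)\rho(k+k'),\quad \ell(k)\rho(k')=\rho(k')\ell(k),$$
and $\ell=\rho$ on $Z$.

Put $D_g=C_{g,H}^*$, so that $\Gamma_g^\circ=D_g^*D_g$. For $a\in C_c(H)$ we have $D_ga=\int_Ha(h)\pi(h)g\,dh$. The adjoint of this restriction of $D_g$ is $C_{g,H}$, so $C_c(H)$ is a core for $D_g$. It follows that $D_g\ell(k)=\pi(k)D_g$. Hence $\Gamma_g^\circ$ commutes with $\ell(H)$.

Let $\mathcal S_2$ be the space of Hilbert–Schmidt operators on $\mathcal H$. The next proof is a Plancherel version of the Poisson summation argument of Rieffel [R].

**Proposition 2.2.** *Let $Q=\Xi/H$. There is a unitary $W:L^2(Q)\otimes L^2(H)\to\mathcal S_2$, independent of $g$, such that*
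$$W(1\otimes\varphi(\Gamma_g^\circ))W^*K=K\varphi(S_g),\qquad W(1\otimes\rho(k))W^*K=K\pi(k)\tag{3}$$
*for all $g\in\mathcal H$, $K\in\mathcal S_2$, $k\in H$ and bounded Borel functions $\varphi$. In particular,*
$$S_g^{(\infty)}\cong(\Gamma_g^\circ)^{(\infty)}.\tag{4}$$

*Proof.* The Weyl transform $\eta\mapsto\int_\Xi\eta(z)\pi(z)\,dz$ extends to a unitary $L^2(\Xi)\to\mathcal S_2$, because the integral kernel of this operator at $(t,t-x)$ is $\int\eta(x,\xi)\xi(t)\,d\xi$. Choose a Borel section $\tau:Q\to\Xi$. By Weil's formula,
$$WF=\int_Q\int_HF(u,h)\,\pi(\tau(u))\pi(h)\,dh\,du$$
extends from $L^1\cap L^2$ to a unitary. The second identity in (3) follows from a change of variables.

By Plancherel's theorem for the dual groups $Q$ and $\Delta$,
$$(\mathcal F\Phi)(\lambda)=\pi(\lambda)\int_Q\sigma(\tau(u),\lambda)\,\pi(\tau(u))\Phi(u)\,du$$
extends to a unitary $\mathcal F:L^2(Q;\mathcal H)\to L^2(\Delta;\mathcal H)$.

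Define $A_g:\mathcal S_2\to L^2(\Delta;\mathcal H)$ on its maximal domain by $(A_gK)(\lambda)=K\pi(\lambda)g$. If $(e_i)$ is an orthonormal basis and $K=\sum_i\langle\cdot,f_i\rangle e_i$, then $A_gK=\sum_i\overline{C_{g,\Delta}f_i}\,e_i$. Thus $A_g$ is a direct sum of conjugate copies of $C_{g,\Delta}$. It is closed, and $\varphi(A_g^*A_g)K=K\varphi(S_g)$. It therefore suffices to prove the equality of closed operators
$$\mathcal F^*A_gW=1\otimes D_g.\tag{5}$$

Let $F$ lie in the algebraic tensor product of $C_c(Q)$ and $C_c(H)$. Since $\pi(h)$ commutes with $\pi(\lambda)$,
$$(WF)\pi(\lambda)g=\pi(\lambda)\int_Q\sigma(\tau(u),\lambda)\,\pi(\tau(u))\int_HF(u,h)\pi(h)g\,dh\,du .$$
So the two sides of (5) agree on a core for $1\otimes D_g$. This gives $1\otimes D_g\subset\mathcal F^*A_gW$. If either operator is bounded, then both are, and they are equal. Hence $\Delta$-Bessel and $H$-Bessel vectors coincide, and (5) holds when $g$ is Bessel.

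For general $g$, choose Bessel vectors $g_n\to g$. Let $K=\langle\cdot,f\rangle e$ and $\Phi=b\otimes f'$, with $f,f'$ Bessel, $e\in\mathcal H$ and $b\in L^2(Q)$. By (5) for $g_n$,
$$\langle A_{g_n}K,\mathcal F\Phi\rangle=\langle W^*K,(1\otimes C_{g_n,H})\Phi\rangle .$$
By (2), both sides converge to the corresponding expressions for $g$. By Lemma 2.1, such $K$ span a core for $A_g$, and such $\Phi$ span a core for $1\otimes C_{g,H}$. Hence $\mathcal F^*A_gW\subset(1\otimes C_{g,H})^*=1\otimes D_g$. This proves (5), and so (3).

Finally, $A_g^*A_g$ is unitarily equivalent to a multiple of $S_g$, and $1\otimes\Gamma_g^\circ$ is a multiple of $\Gamma_g^\circ$. This gives (4). $\square$

## 3. Multiplicities: proof of Theorem 1

A *projective representation* of an abelian group $A$ is a family of unitaries with $u_au_b\in\mathbb Tu_{a+b}$. Its commutators form an alternating bicharacter. Its *radical* $A_0$ is the set of $a$ for which $u_a$ commutes with every $u_b$. Both $\pi|_\Delta$ and $\ell$ have radical $Z$.

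If $A/A_0$ is finite, then a maximal isotropic subgroup of $A/A_0$ equals its own annihilator. Its order is therefore $[A:A_0]^{1/2}$. In particular $p,q\in\mathbb N\cup\{\infty\}$.

If $a-b\notin A_0$, then conjugation by some $u_{a'}$ multiplies $u_b^*u_a$ by a scalar different from $1$. This gives:

**(O)** *In a finite-dimensional projective representation, unitaries from distinct cosets of the radical are orthogonal for the trace inner product.*

**Lemma 3.1.** *Let a self-adjoint operator $X$ on a separable Hilbert space commute with a projective representation of $A$. Put $n=[A:A_0]^{1/2}$. Then $X\cong T^{(n)}$ for some self-adjoint $T$.*

*Proof.* We may assume that $A$ is countable. Indeed, choose representatives of all cosets of $A_0$, or of a countably infinite set of cosets if $n=\infty$. For each pair of distinct representatives, choose an element that does not commute with their difference. These elements and the representatives generate a countable subgroup with the same value of $n$.

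Now for almost every $t$, the fibre $\mathcal K_t$ of $X$ carries a projective representation with the same commutators. Suppose $\dim\mathcal K_t<\infty$, and consider an irreducible summand of dimension $m$. The radical acts on it by scalars. By Burnside's theorem and (O), coset representatives give a basis of the $m\times m$ matrices, so $m=n$. Hence $m_X(t)$ is infinite, or else $n$ is finite and divides $m_X(t)$. $\square$

Since $c$ is symmetric on $Z$, the central extension of $Z$ by $\mathbb T$ defined by $c$ is an LCA group. Extending the identity character of $\mathbb T$ to it yields a continuous $\chi:Z\to\mathbb T$ with
$$\chi(z)\chi(z')c(z,z')=\chi(z+z').$$
Thus $U=\chi\pi|_Z$ and $V=\chi\rho|_Z$ are continuous unitary representations of $Z$. For a bounded Borel function $\phi$ on $\widehat Z$, let $\phi(U)$ and $\phi(V)$ be its integrals against their spectral measures. By (3) and uniqueness of spectral measures,
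$$W(1\otimes\phi(V))W^*K=K\phi(U).\tag{6}$$

The next lemma is an abstract form of the Zibulski–Zeevi fibration (compare [JL1, §4]).

**Lemma 3.2.** *(i) If $p<\infty$, then $V$ is equivalent to $p^2$ copies of the regular representation of $Z$.*

*(ii) If $p,q<\infty$, then $U$ is equivalent to $pq$ copies of the regular representation of $Z$.*

*Proof.* (i) Let $k_1,\dots,k_{p^2}$ represent $H/Z$. In the coordinates $a_j(z)=\overline{\chi(z)c(k_j,z)}\,a(k_j+z)$, the representation $V$ acts by translations.

(ii) First suppose $\Delta=\Delta^\circ$. By (i) and (6), the spectral measure of $U$ is equivalent to Haar measure. Suppose $U$ does not have multiplicity one. Then it contains two equivalent orthogonal nonzero subrepresentations. Interchanging them gives a unitary $u$ commuting with $\pi(\Delta)$, and there is $g\neq0$ with $ug\perp\pi(\Delta)g$.

Since $C_{ug,\Delta}=C_{g,\Delta}u^*$, we have $\Gamma^\circ_{ug}=\Gamma^\circ_g$. So $S_{ug}=S_g$ by (3). Then $ug\in\ker S_g=\ker S_{ug}$, which forces $ug\perp ug$. This contradiction shows that $U$ is regular.

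In general put $Y=\Delta+H$. Then $Y/Z=\Delta/Z\oplus H/Z$ has order $p^2q^2$, so $Y$ is closed. Also $Y^\circ=Z$, and hence $Z^\circ=Y$. Let $L/Z$ be maximal isotropic in $Y/Z$. Then $L=L^\circ$ and $[L:Z]=pq$. By the first case, $\pi|_L$ is the regular representation of $L$ after a change of phase. Its restriction to $Z$ consists of $pq$ copies of the regular representation. The two choices of phase differ on $Z$ by a character, which does not affect the equivalence class. $\square$

### Proof of Theorem 1(a)

By Lemma 3.1, $S_g\cong T_1^{(q)}$ and $\Gamma_g^\circ\cong T_2^{(p)}$ for some positive self-adjoint $T_1,T_2$. By (4), $T_1^{(\infty)}\cong T_2^{(\infty)}$. If $q=\infty$, take $T=T_2$. If $p=\infty$, take $T=T_1$.

Now let $p,q<\infty$. By Lemma 3.2 we may write
$$\mathcal H=L^2(\widehat Z;\mathbb C^{pq}),\qquad L^2(H)=L^2(\widehat Z;\mathbb C^{p^2}),$$
with $U$ and $V$ acting by characters. For bounded Borel $\varphi$ put $X=\varphi(S_g)$ and $X'=\varphi(\Gamma_g^\circ)$. The operators $X$ and $\pi(y)$, for $y\in Y=\Delta+H$, commute with $U$. The operators $X'$, $\ell(k)$ and $\rho(k)$ commute with $V$. So all of them act fibrewise. Define
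$$\widetilde X=p^{-2}\sum_{j}\pi(k_j)X\pi(k_j)^*,\qquad \widetilde X'=p^{-2}\sum_{j}\rho(k_j)^*X'\rho(k_j).$$
These sums do not depend on the representatives $k_j$ of $H/Z$. Hence $\widetilde X$ commutes with $\pi(Y)$, and $\widetilde X'$ commutes with $\ell(H)$ and $\rho(H)$.

By (O), on almost every fibre the $p^2q^2$ operators $\pi(y)$, with $y$ running over representatives of $Y/Z$, span all $pq\times pq$ matrices. Likewise, the $p^4$ operators $\ell(k_i)\rho(k_j)$ span all $p^2\times p^2$ matrices. So $\widetilde X$ and $\widetilde X'$ are scalar on almost every fibre. Taking traces, $\widetilde X=\alpha(U)$ and $\widetilde X'=\alpha'(V)$, where
$$\alpha(\theta)=\frac{\operatorname{tr}X(\theta)}{pq},\qquad\alpha'(\theta)=\frac{\operatorname{tr}X'(\theta)}{p^2}.$$
By (3), $W(1\otimes\widetilde X')W^*K=K\widetilde X$. By (6), it follows that $\alpha=\alpha'$ almost everywhere. That is,
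$$p\operatorname{tr}X(\theta)=q\operatorname{tr}X'(\theta).$$

Apply this with $\varphi(t)=(1+t)^{-n}$ for all $n\ge0$. It shows that almost all corresponding fibres of $((1+S_g)^{-1})^{(p)}$ and $((1+\Gamma_g^\circ)^{-1})^{(q)}$ have the same eigenvalues, counted with multiplicity. Measurable diagonalization gives $S_g^{(p)}\cong(\Gamma_g^\circ)^{(q)}$. Thus $T_1^{(pq)}\cong T_2^{(pq)}$, and so $T_1\cong T_2$. $\square$

### Proof of Theorem 1(b)

If $p=q$, apply (a). Let $p\ne q$, and suppose first that $p<\infty$.

Take a Bessel vector $g\neq0$, chosen to generate a frame if a frame exists. Choose $\delta>0$ such that $P=1_{[\delta,\infty)}(S_g)\neq0$, with $P=1$ in the frame case. For any bounded $x$ commuting with $\pi(\Delta)$ we have $S_{xg}=xS_gx^*$. Hence $g_0=S_g^{-1/2}Pg$ satisfies $S_{g_0}=P$.

Choose a Borel injection $\phi:\widehat Z\to[1,\sqrt{1+\varepsilon}]$, and put $g_1=\phi(U)g_0$. Then $S_{g_1}=\phi^2(U)P$. In the frame case, $g_1$ therefore generates a frame with bounds $1$ and $1+\varepsilon$. By (3) and (6),
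$$\Gamma^\circ_{g_1}=\phi^2(V)P',$$
where $P'=\Gamma^\circ_{g_0}$ is a nonzero projection commuting with $V$.

By Lemma 3.2(i), $\phi^2(V)$ has multiplicity $p^2$. So the part of $\Gamma^\circ_{g_1}$ over $[1,\infty)$ is nonzero and has finite multiplicity. By (a) this multiplicity is $p\,m_T$, while that of $S_{g_1}$ is $q\,m_T\neq p\,m_T$. Hence $S_{g_1}\not\cong\Gamma_{g_1}^\circ$.

Finally let $p=\infty$ and $q<\infty$. Apply the same construction with $\Delta^\circ$ in place of $\Delta$. It gives $g_1$ for which $\Gamma_{g_1,\Delta}$ has a nonzero part of finite multiplicity over $(0,\infty)$. By polar decomposition, so does $S_{g_1,\Delta}$. But $\Gamma^\circ_{g_1}\cong T^{(\infty)}$, so the two operators are inequivalent.

In this last case there are no frames. Indeed, suppose $S_{g_0}=1$, and put $g_1=\phi(U)g_0$ as above. Then $S_{g_1}=\phi^2(U)$. The isometry $C_{g_0,\Delta}$ embeds $U$ in the corresponding representation of $Z$ by twisted translations on $L^2(\Delta)$. This consists of $q^2$ copies of the regular representation, by Lemma 3.2(i) applied to $\Delta^\circ$. So $\phi^2(U)$ has finite multiplicity. It also commutes with $\pi(H)$, which contradicts Lemma 3.1 because $p=\infty$. $\square$

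## 4. R-duals: proof of Theorem 2

The abstract criterion in the next proof reformulates characterizations in [CKL, CKK].

**Lemma 4.1.** *A Bessel Gabor system over a lattice $\Lambda\subset\mathbb R^{2d}$ has R-duality if and only if $S_g\cong\Gamma_g^\circ$.*

*Proof.* Let $D:\ell^2(\Lambda)\to\mathcal H$ and $D^\circ:\ell^2(\Lambda^\circ)\to\mathcal H$ be the synthesis operators of the system and of its adjoint. Both are bounded, by Proposition 2.2. The definition of an R-dual says exactly that
$$D^\circ=J_1D^*J_2$$
for antiunitaries $J_2:\ell^2(\Lambda^\circ)\to\mathcal H$ and $J_1:\ell^2(\Lambda)\to\mathcal H$, namely $J_2\delta_j=e_j$ and $J_1\delta_i=e_i'$. This implies
$$DD^*\cong D^{\circ*}D^\circ\qquad\text{and}\qquad\dim\ker D=\dim\ker D^{\circ*}.\tag{7}$$

Conversely, assume (7). Choose an antiunitary $J_2$ with $D^{\circ*}D^\circ=J_2^{-1}DD^*J_2$. Then $D^*J_2a\mapsto D^\circ a$ is an antilinear isometry from the range of $D^*$ onto the range of $D^\circ$. By the dimension condition it extends to an antiunitary $J_1$.

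It remains to show that the dimension condition always holds. The two kernels are $\ker\Gamma_{g,\Lambda}$ and $\ker S_{g,\Lambda^\circ}$. By Theorem 1(a) for $\Lambda^\circ$, one is zero if and only if the other is. The first is invariant under the twisted translations by $\Lambda$, and the second under $\pi(\Lambda^\circ)$. For nonzero lattice elements the powers of these unitaries tend weakly to zero, so they have no eigenvectors. Hence each kernel has dimension $0$ or $\infty$. $\square$

*Proof of Theorem 2.* The lattice $\Lambda$ is rational if and only if $N\Lambda\subset\Lambda^\circ$ for some $N\geq1$, that is, if and only if $Z$ has rank $2d$. So $p=q=\infty$ when $\Lambda$ is not rational. When $\Lambda$ is rational, $p$ and $q$ are finite and the covolume of $Z$ is $q^2v=p^2/v$. Thus $v=p/q$. Both parts now follow from Theorem 1(b), Lemma 4.1 and the existence of frames for $v\le1$. $\square$

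## 5. The decay threshold: proof of Theorem 3

In this section $\Lambda$ is rational and $p<q<\infty$. The group $Z$ is a lattice, so $\widehat Z$ is a torus. We give it Haar probability measure and regard functions on it as periodic functions of $\theta\in\mathbb R^{2d}$. By Lemma 3.2, $\mathcal H=L^2(\widehat Z;\mathbb C^{pq})$, with $U(z)$ acting as multiplication by $e^{2\pi iz\cdot\theta}$.

### Proof of Theorem 3(a)

We use two known results.

**Beurling's theorem** [K, Ch. VII.B]. If $\mu$ is a nonzero finite complex measure on $\mathbb R$ and
$$\int_1^\infty \log|\mu|(\{|r|\ge R\})\,\frac{dR}{R^2}=-\infty,$$
then the zero set of $\hat\mu$ has Lebesgue measure zero.

**Multiplicity of a multiplication operator** [AK]. Let $\zeta$ be a real Borel function on a standard probability space, and let $\nu_t$ be the conditional measures on its level sets. Then multiplication by $\zeta$ has multiplicity function $\dim L^2(\nu_t)$.

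Suppose this multiplicity is finite on a set of positive spectral measure. Then the atoms of the measures $\nu_t$ form a set of positive measure on which $\zeta$ is countable-to-one. By the Lusin–Novikov theorem, $\zeta$ is then injective on some set of positive measure.

**Step 1: reduction to eigenvalue functions.** Put $[f,f'](\theta)=\langle f(\theta),f'(\theta)\rangle_{\mathbb C^{pq}}$. Then $\|[f,f']\|_{L^1}\le\|f\|\|f'\|$, and the Fourier coefficients of $[f,f']$ are $\langle f,U(z)f'\rangle$.

Let $g_j=\pi(k_j)g$, where the $k_j$ represent $\Lambda^\circ/Z$. Up to phases, the adjoint system is $\{v^{-1/2}U(z)g_j\}_{z,j}$. So $\Gamma_g^\circ$ is equivalent to multiplication by the Hermitian matrix
$$M(\theta)=v^{-1}\big([g_j,g_i](\theta)\big)_{i,j}.$$
Let $\zeta_1\le\dots\le\zeta_{p^2}$ be its eigenvalues. We will show that no $\zeta_k$ is injective on a subset of $\widehat Z$ of positive measure. Then $\Gamma_g^\circ$ has infinite multiplicity almost everywhere, and so does the operator $T$ of Theorem 1. This gives $S_g\cong T\cong\Gamma_g^\circ$, and Lemma 4.1 applies.

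**Step 2: a quasi-analytic ring.** Let $\mathcal A$ be the set of transforms $\hat\mu$ of finite measures that satisfy
$$|\mu|(\{|r|\ge R\})\le Ce^{-\gamma w(\gamma R)}\qquad(R\ge0)$$
for some $C,\gamma>0$. This class of measures is closed under sums and convolutions. Its members have finite second moments, because $w(t)/\log t\to\infty$. By Cauchy–Schwarz it is therefore also closed under multiplication by $r$. Thus $\mathcal A$ is a ring of smooth functions, closed under differentiation. By Beurling's theorem, its nonzero elements vanish only on null sets.

Write $\theta=(s,y)\in\mathbb R\times\mathbb R^{2d-1}$, where $s$ is dual to the coordinate $x_1$ of $z=(x,\xi)$. Fix a nonzero Schwartz function $\kappa$ on $\mathbb R$ with spectrum in $[-1,1]$. Then $\kappa\in\mathcal A$, and its zeros are isolated.

*Claim. For almost every $y$, each entry of $\kappa(\cdot)M(\cdot,y)$ agrees almost everywhere with an element of $\mathcal A$.*

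To prove this, put $g_{j,n}=g_j1_{\{n\le t_1<n+1\}}$. Then $\|g_{j,n}\|\le Ce^{-w(|n|/2)}$. Fix $i,j$, and set $b_{nm}=[g_{j,n},g_{i,m}]$ and $N_{nm}=|n|+|m|+2$. We have
$$[g_j,g_i]=\sum_{n,m}b_{nm},\qquad\|b_{nm}\|_{L^1}\le C'e^{-w(N_{nm}/8)}.$$
By the supports of the $g_{j,n}$, the Fourier coefficients of $b_{nm}$ vanish unless $|x_1|\le N_{nm}-1$. For a periodic function $b$ and a bounded set $B$,
$$\int_B\|\kappa\, b(\cdot,y)\|_{L^1(\mathbb R)}\,dy\le C_B\|b\|_{L^1(\widehat Z)}.\tag{8}$$

Approximate $b_{nm}$ by its Fejér means and use (8). It follows that for almost every $y$, the integrable function $\kappa b_{nm}(\cdot,y)$ has spectrum in $[-N_{nm},N_{nm}]$. It thus equals $\hat\mu_{nm,y}$ almost everywhere, for a measure on that interval of total variation at most $2N_{nm}\|\kappa b_{nm}(\cdot,y)\|_{L^1}$.

By (8) and the growth of $w$,
$$\sum_{n,m}e^{w(N_{nm}/8)/2}\,\|\mu_{nm,y}\|<\infty\qquad\text{for almost every }y.$$
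So $\sum_{n,m}\mu_{nm,y}$ has variation at most $C_ye^{-w(R/8)/2}$ on $\{|r|\ge R\}$. This proves the claim. Call $y$ *good* if its conclusion holds.

**Step 3: images along a line.** Fix a good $y$ and an index $k$, and put $\zeta=\zeta_k(\cdot,y)$. We show that if $\zeta$ is injective on a set $E\subset\mathbb R$ of positive measure, then $\zeta(E)$ contains a compact set of positive measure.

After a change on a null set, $M(\cdot,y)$ is smooth away from the zeros of $\kappa$, and $\zeta$ is locally Lipschitz there. Shrink $E$ to a compact set of positive measure that avoids this null set and these zeros. Suppose $|\zeta(E)|=0$. By the area formula, $\zeta'=0$ almost everywhere on $E$.

Choose a nonzero polynomial $P(s,t)=\sum_{i\le n}a_i(s)t^i\in\mathcal A[t]$, of least degree $n$, such that $P(s,\zeta(s))=0$ on some $E'\subset E$ of positive measure. Such polynomials exist, since $\det(\kappa(s)t-\kappa(s)M(s,y))$ is one.

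A locally Lipschitz function has derivative zero almost everywhere on its zero set. Since $\zeta'=0$, we get $(\partial_sP)(s,\zeta(s))=0$ almost everywhere on $E'$. The polynomial $a_n\partial_sP-a_n'P$ therefore also vanishes there, and it has degree less than $n$. By minimality it is zero.

Hence $P/a_n$ has locally constant coefficients on the open conull set $\{a_n\neq0\}$. So $\zeta$ takes only countably many values on $E'\cap\{a_n\ne0\}$. This contradicts injectivity.

**Step 4: conclusion.** Suppose $\zeta_k$ is injective on a set $E$ of positive measure in a fundamental domain of the torus. By Fubini's theorem, uncountably many good $y$ have a slice $E_y$ of positive measure. The sets $\zeta_k(E_y\times\{y\})\subset\mathbb R$ are pairwise disjoint. By Step 3, each contains a compact set of positive measure. This is impossible. $\square$

### Proof of Theorem 3(b)

**Step 1: a Parseval window with exponential decay.** For Schwartz $g$ we have Janssen's representation [J, JL2],
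$$S_g=v^{-1}\sum_{h\in\Lambda^\circ}\langle g,\pi(h)g\rangle\pi(h).$$
It shows that $\|C_{g,\Lambda}\|\to0$ as $g\to0$ in the Schwartz space. Frame windows therefore form an open subset of that space. By density of Hermite expansions, some Gaussian times a polynomial generates a frame. Call it $g$, and scale it so that $R=1-S_g$ has norm $r<1$.

Then $R=\sum_hb_h\pi(h)$ with $B=\sum_h|b_h|e^{|h|}<\infty$. Put
$$N_\alpha(f)=\|e^{\alpha|\cdot|}f\|_2+\|e^{\alpha|\cdot|}\hat f\|_2.$$
We have $N_1(R^kg)\le B^kN_1(g)$ and $\|R^kg\|_2\le r^k\|g\|_2$. Hölder's inequality gives $N_\alpha(R^kg)\le C(B^\alpha r^{1-\alpha})^k$, which is summable for small $\alpha>0$. Thus
$$g_0=S_g^{-1/2}g=\sum_{k\ge0}\binom{2k}{k}4^{-k}R^kg$$
satisfies $S_{g_0}=1$ and $N_\alpha(g_0)<\infty$.

**Step 2: cutoff functions.** For $\psi=\sum_{z\in Z}\hat\psi(z)e^{2\pi iz\cdot\theta}$ put $\|\psi\|_w=\sum_z|\hat\psi(z)|e^{w(2|z|)}$. We construct probability densities on $\widehat Z$ with finite norm $\|\cdot\|_w$ and support in any given neighbourhood of $0$. The method is Ingham's [I].

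Choose a basis of $Z$ and a constant $L$ such that $|z|\le L|m|_\infty$, where $m\in\mathbb Z^{2d}$ is the coordinate vector of $z$. Put
$$w_1(t)=w(2Lt)+(2d+1)\log(1+t),\qquad n_j=\lceil w_1(2^{j+1})\rceil.$$
Since $I(w_1)<\infty$, we have $\sum_j n_j2^{-j}<\infty$.

Let $\beta$ be the convolution, over all $j\ge j_0$, of $n_j$ copies of the uniform distribution on $[-2^{-j},2^{-j}]$. Its support is as small as we wish when $j_0$ is large. For $j\ge j_0$ and $2^j\le|t|\le2^{j+1}$,
$$|\hat\beta(t)|\le(2\pi)^{-n_j}\le e^{-w_1(|t|)}.$$
The product of $2d$ copies of $\beta$, viewed on $\widehat Z\cong\mathbb R^{2d}/\mathbb Z^{2d}$, is the required density.

Enumerate as $B_1,B_2,\dots$ the balls in this torus with rational centres and rational radii less than $1/4$. Convolve $1_{B_k}$ with such a density of sufficiently small support. This gives continuous functions $0\le\psi_k\le1$ with $\|\psi_k\|_w<\infty$ and
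$$\psi_k=1\text{ on }\tfrac12B_k,\qquad\psi_k=0\text{ off }2B_k,\qquad|\{0<\psi_k<1\}|\le2^{-k-1}.$$
The functions $\psi_k$ separate points. The compact set
$$E=\{\theta:\psi_k(\theta)\in\{0,1\}\text{ for all }k\}$$
has measure at least $1/2$.

**Step 3: a smooth symbol with a part of multiplicity one.** Choose $\delta_k>0$ such that
$$\delta_{k+1}\le\delta_k/4,\qquad2\sum_k\delta_k\le\sqrt{1+\varepsilon}-1,\qquad\sum_k\delta_k\|\psi_k\|_w<\infty.$$
Choose $a_k\in[\delta_k,2\delta_k]$ independently and uniformly at random, and put $\phi=1+\sum_ka_k\psi_k$. Then $1\le\phi\le\sqrt{1+\varepsilon}$ and $\|\phi\|_w<\infty$. Since $a_k>\sum_{j>k}a_j$ and the $\psi_k$ separate points, $\phi$ is injective on $E$.

Fix $\theta\notin E$, and choose $k$ with $0<\psi_k(\theta)<1$. If $\phi(\theta)\in\phi(E)$, then for $b=0$ or $b=1$,
$$a_k(\psi_k(\theta)-b)\in\Big\{\sum_{j\ne k}a_j\big(b_j-\psi_j(\theta)\big):b_j\in\{0,1\}\Big\}.$$
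The set on the right does not depend on $a_k$. It is null, because for each $n$ it is covered by $2^n$ intervals of length $O(4^{-n})$. So $\phi(\theta)\in\phi(E)$ has probability zero.

The set of pairs $((a_k),\theta)$ with $\phi(\theta)\in\phi(E)$ is closed, so Fubini's theorem applies. We may therefore fix $(a_k)$ such that $\phi^{-1}(\phi(E))=E$ up to a null set. Multiplication by $\phi^2$ on $L^2(\widehat Z)$ then has multiplicity one over $\phi^2(E)$, and this set has positive spectral measure.

**Step 4: the window.** Put
$$g_1=\phi(U)g_0=\sum_{z\in Z}\hat\phi(z)U(z)g_0.$$
Then $S_{g_1}=\phi^2(U)$, so $g_1$ generates a frame with bounds $1$ and $1+\varepsilon$. Also $\Gamma^\circ_{g_1}=\phi^2(V)$, by (3) and (6). By Lemma 3.2, these two operators have multiplicities $pq$ and $p^2$ over $\phi^2(E)$. So R-duality fails, by Lemma 4.1.

For $z=(x,\xi)$ we have $w(|t|)\le w(2|t-x|)+w(2|z|)$. Therefore
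$$\|e^{w(|\cdot|)}g_1\|_2\le\|\phi\|_w\,\|e^{w(2|\cdot|)}g_0\|_2 .$$
The right side is finite by Step 1, since $w(t)/t\le\int_t^\infty w(s)s^{-2}\,ds\to0$. The same estimate holds for $\hat g_1$. Finally, $e^{w}$ grows faster than every polynomial, so these two estimates imply that $g_1$ is a Schwartz function. $\square$

## References

[AK] M. B. Abrahamse, T. L. Kriete, The spectral multiplicity of a multiplication operator, *Indiana Univ. Math. J.* 22 (1973).

[AJL] A. Austad, M. S. Jakobsen, F. Luef, Gabor duality theory for Morita equivalent $C^*$-algebras, arXiv:1905.01889.

[BDA] H. Bansal, P. Devaraj, S. Arati, Characterizations of weak R-duality and its application to Gabor frames, arXiv:2408.14952.

[B] B. Bekka, Square integrable representations, von Neumann algebras and an application to Gabor analysis, *J. Fourier Anal. Appl.* 10 (2004).

[CKL] P. G. Casazza, G. Kutyniok, M. C. Lammers, Duality principles in frame theory, *J. Fourier Anal. Appl.* 10 (2004).

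[C] O. Christensen, Six problems in frame theory, arXiv:1308.5065.

[CKK] O. Christensen, H. O. Kim, R. Y. Kim, On the duality principle by Casazza, Kutyniok, and Lammers, *J. Fourier Anal. Appl.* 17 (2011).

[DLL] I. Daubechies, H. J. Landau, Z. Landau, Gabor time-frequency lattices and the Wexler–Raz identity, *J. Fourier Anal. Appl.* 1 (1995).

[DLT] J. de Dios Pont, L. Liehr, M. A. Taylor, On the existence problem of regular Gabor frames, arXiv:2606.26052.

[EL] U. Enstad, F. Luef, Bessel duality of Gabor systems: a von Neumann algebraic perspective, arXiv:2510.23575.

[I] A. E. Ingham, A note on Fourier transforms, *J. London Math. Soc.* 9 (1934).

[JL1] M. S. Jakobsen, J. Lemvig, Co-compact Gabor systems on locally compact abelian groups, *J. Fourier Anal. Appl.* 22 (2016).

[JL2] M. S. Jakobsen, J. Lemvig, Density and duality theorems for regular Gabor frames, *J. Funct. Anal.* 270 (2016); arXiv:1504.05347.

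[J] A. J. E. M. Janssen, Duality and biorthogonality for Weyl–Heisenberg frames, *J. Fourier Anal. Appl.* 1 (1995).

[K] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

[L] Yu. Lyubarskii, Frames in the Bargmann space of entire functions, *Adv. Soviet Math.* 11 (1992).

[R] M. A. Rieffel, Projective modules over higher-dimensional noncommutative tori, *Canad. J. Math.* 40 (1988).

[RS] A. Ron, Z. Shen, Weyl–Heisenberg frames and Riesz bases in $L_2(\mathbb R^d)$, *Duke Math. J.* 89 (1997).

[SW] K. Seip, R. Wallstén, Density theorems for sampling and interpolation in the Bargmann–Fock space II, *J. Reine Angew. Math.* 429 (1992).

[SC] D. T. Stoeva, O. Christensen, On various R-duals and the duality principle, *Integral Equations Operator Theory* 84 (2016); arXiv:1509.06263.
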